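\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\W}{\mathrm{W}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathscr{B}}

\title[Estimating Wasserstein distances]{Estimating Wasserstein distances:\\ the plug-in rate is not optimal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the estimation of the $L^p$ Wasserstein distance between two unknown
measures on a $d$-dimensional space, from $n$ samples of each. When $d>2p$, the
distance between the empirical measures has a worst-case error of order $n^{-1/d}$.
Niles-Weed and Rigollet left open whether some other estimator does better. We prove
that one does, for every $p>1$: on a convex body or a closed Riemannian manifold, the
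minimax risk is $o(n^{-1/d})$, with no assumption on the measures. A version with a
relative error holds for all $p\geq1$ on doubling spaces.

Kloeckner's formula writes the transport cost on an
ultrametric space as a sum over balls. We prove a substitute for doubling spaces: the
cost between nearby measures is close to the minimum of a short list of sums over
small blocks.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\rho)$ be a compact metric space, and let $\W=\W_p$ be the $L^p$ Wasserstein
distance between Borel probability measures on $X$. Suppose that two measures $\mu,\nu$
are known only through $n$ independent samples of each. The precision with which their
distance can be recovered is the \emph{minimax risk}
\[\mathscr{R}_n(X,p)=\inf_{\widehat\W}\ \sup_{\mu,\nu}\ \E\,\big|\widehat\W-\W(\mu,\nu)\big|,\]
where $\widehat\W$ ranges over the measurable functions of the samples.

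The obvious candidate is the \emph{plug-in} estimator, the distance $\W(\mu_n,\nu_n)$
between the empirical measures. On $[0,1]^d$ with $d>2p$ its error is $O(n^{-1/d})$
\cite{BLG,FG}, and this order is attained when both measures are uniform. No method
recovers the measures themselves at a better rate \cite[Theorem 2.15]{CNR}. A single
number could however be easier to find than two measures.

Lower bounds on $\mathscr{R}_n([0,1]^d,p)$ were given for $p=1$ by Do Ba, Nguyen, Nguyen
and Rubinfeld \cite{DNNR} and by Liang \cite{Liang}. Niles-Weed and Rigollet \cite{NWR}
proved that for all $p\geq1$ and $d>2p$,
\begin{equation}\label{eq:gap}
c\,(n\log n)^{-1/d}\leq\mathscr{R}_n([0,1]^d,p)\leq C\,n^{-1/d}.
\end{equation}
Their logarithm comes from a reduction to the total variation distance, for which the
plug-in estimator can indeed be beaten \cite{VV,JHW}. They posed the problem of closing
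the gap in \eqref{eq:gap}, and in particular left open whether the plug-in rate is
optimal. Faster rates are known under additional assumptions, for instance when $\mu$ and
$\nu$ are far apart \cite{CRLVP,MNW,KW}. To our knowledge, the upper bound in
\eqref{eq:gap} has not been improved for any $p$ and $d>2p$.

\subsection{Beating the plug-in rate}

We decide the question of optimality for every $p>1$, and thus for $\W_2$ in all
dimensions $d\geq5$.

\begin{theo}\label{theo:main}
Let $X$ be a convex body of $\mathbb{R}^d$ or a closed connected Riemannian manifold of
dimension $d$. If $p>1$ and $d>2p$, then
\[\lim_{n\to\infty}n^{1/d}\,\mathscr{R}_n(X,p)=0.\]
\end{theo}

On the cube, the distance can therefore be estimated within $r$ from $o(r^{-d})$ samples,
a vanishing fraction of the number needed to estimate either measure within $r$.

\begin{rema}
We do not determine the exact order of $\mathscr{R}_n$. Theorem \ref{theo:main} shows that
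the upper end of \eqref{eq:gap} is not the answer, but the gain given by our proof tends
to infinity extremely slowly.
\end{rema}

\subsection{Doubling spaces}

The difficult pairs of measures are those at distance $O(n^{-1/d})$, and to treat them we
need neither a smooth space nor $p>1$. A metric space is \emph{$\Lambda$-doubling} if each
closed ball is covered by $\Lambda$ closed balls of half its radius. A set is
\emph{$r$-separated} if its distinct points are at distance more than $r$. We say that a
compact space has \emph{type} $(\Lambda,d)$ if it is $\Lambda$-doubling, has diameter at
most $1$, and its $r$-separated sets have at most $\Lambda r^{-d}$ points for all
$r\in(0,1]$. Up to a dilation, this covers the spaces of Theorem \ref{theo:main} and all
compact Ahlfors $d$-regular spaces.

\begin{theo}\label{theo:doubling}
Let $X$ have type $(\Lambda,d)$, let $p\geq1$ and assume $d>2p$. For each $\varepsilon>0$
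and all large enough $n$, there is an estimator such that for all $\mu,\nu$,
\[\E\,\big|\widehat\W-\W(\mu,\nu)\big|\leq\varepsilon\big(n^{-1/d}+\W(\mu,\nu)\big).\]
\end{theo}

This gives tolerant tests, including for the earth mover's distance $\W_1$.

\begin{coro}\label{coro:test}
Under the same assumptions, fix $\gamma>1$. As $r\to0$, one can tell
$\W(\mu,\nu)\leq r$ from $\W(\mu,\nu)\geq\gamma r$ with $o(r^{-d})$ samples and a
probability of error at most $1/3$.
\end{coro}

\subsection{Structure of the transport cost}\label{sec:introstructure}

Kloeckner \cite{Klo} showed that on an ultrametric space, $\W^p$ is a weighted $\ell^1$
distance between the masses of balls. The reason is that a ball exchanges with its
complement only its excess of mass. Once the masses of all balls of some radius are fixed,
the cost is a constant plus one term for each of these balls, depending only on the
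measures inside it. Such a sum lends itself to estimation, because independent errors on
its terms average out.

We use the formula to show that the masses of all balls
somewhat larger than $n^{-1/d}$ can be taken as known. We then prove a similar splitting of the
cost on doubling spaces. There, the exchanges of a region with its complement are no longer
determined by masses, but we show that they can be chosen from a short list.

To state this, call \emph{mesh of size $N$} in a $\Lambda$-doubling space the following data:
\begin{itemize}
\item a $1$-separated set $I$ of at most $N$ points, whose $r$-separated subsets have at
      most $1+N/r$ points for all $r\geq1$;
\item disjoint non-empty finite sets $Y_i\subset B(i,2)$, $i\in I$, called \emph{cells};
\item two probability measures $a,b$ on $I$.
\end{itemize}
A \emph{filling} is a family $\xi=(\mu_i,\nu_i)_{i\in I}$, where $\mu_i,\nu_i$ are
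probability measures on $Y_i$. We write
\[\W(\xi)=\W\Big(\sum_i a_i\mu_i,\sum_i b_i\nu_i\Big).\]
A function $G$ of the filling is \emph{$L$-local} if $I$ has a partition into blocks $B$ of
diameter at most $L$ such that $G=\sum_BG_B$, where for all $\xi,\xi'$,
\begin{equation}\label{eq:local}
|G_B(\xi)-G_B(\xi')|\leq4(L+4)^p\Big(\sum_{i\in B,\ \mu_i\neq\mu_i'}a_i
  +\sum_{i\in B,\ \nu_i\neq\nu_i'}b_i\Big).
\end{equation}
In particular $G_B$ depends only on the cells of $B$.

\begin{theo}\label{theo:structure}
Given $\Lambda,p,A\geq1$, $\varepsilon\in(0,1)$ and any function
$F:\mathbb{N}\to[1,\infty)$, there is an integer $K$ with the following property. For each
mesh of size $N$ with $\W(a,b)\leq A$, there are families
$\mathscr{G}_1,\dots,\mathscr{G}_K$, where $\mathscr{G}_L$ consists of at most
$K\exp(N/F(L))$ functions that are $L$-local, such that for every filling $\xi$,
\[\Big|\W(\xi)^p-\min_{G\in\mathscr{G}_1\cup\dots\cup\mathscr{G}_K}G(\xi)\Big|\leq\varepsilon.\]
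\end{theo}

It is essential that $F$ be arbitrary. Our estimate for one block will have a range
exponential in the number of its cells, and the list must be short enough for a union bound
to survive this.

The proof is an energy increment argument, modeled on the strong regularity lemma of Alon,
Fischer, Krivelevich and Szegedy \cite{AFKS} and its Hilbert space form \cite{LS}. Estimating
a global quantity from bounded pieces is also a familiar method for hyperfinite graphs
\cite{HKNO}. There the boundaries of the pieces can be ignored. Here they cannot, as the
example of Section \ref{sec:example} shows.

\subsection{Organization of the article}

Section \ref{sec:prelim} gathers three elementary lemmas. In Section \ref{sec:coordinates}
we recall the ultrametric formula and apply it to empirical masses. Theorem
\ref{theo:structure} is proved in Section \ref{sec:structure}, and the statistical results
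in Section \ref{sec:estimation}. Section \ref{sec:conclusion} contains an example and
describes the limits of the method.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\ell=n^{-1/d}$. The letter $C$ denotes constants depending only on
$\Lambda,d,p$, and also on $X$ when it is one of the spaces of Theorem \ref{theo:main}.

\subsection{Transport plans}

By a \emph{plan} we mean a finite non-negative measure $\pi$ on pairs of points. Its cost is
$c(\pi)=\int\rho^p\,d\pi$. For a possibly signed measure $D$ on pairs, $\partial D$ is its
first marginal minus its second marginal.

For finite measures $\alpha,\beta$ of equal mass, $\W(\alpha,\beta)^p$ is the least cost of a
plan with these marginals. Then $\W$ satisfies the triangle inequality, while $\W^p$ is
subadditive and homogeneous of degree one in the pair $(\alpha,\beta)$; see \cite{Vil}.

Given a partition $\B$ of a finite metric space, a plan is \emph{confined} if it charges only
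pairs lying in a common block. Allowing only confined plans defines a distance $\W_\B\geq\W$
between measures that give the same masses to the blocks, and
\[\W_\B(\alpha,\beta)^p=\sum_{B\in\B}\W(\alpha|_B,\beta|_B)^p.\]

Mass common to both measures can serve as a relay, a device used for instance in \cite{ANN}.
We need it in the following form.

\begin{lemm}\label{lemm:relay}
Let $\alpha,\beta,\zeta$ be non-negative measures and $t\geq1$ an integer. Let $\pi,E$ be
confined plans with $\partial(\pi+E)=\alpha-\beta$. Assume that the marginals of $\pi$ are at
most $\alpha$ and $\beta$ respectively, and that the first marginal of $E$ is at most
$t\zeta$. Then
\[\W_\B(\alpha+\zeta,\beta+\zeta)^p\leq c(\pi)+t^{p-1}c(E).\]
\end{lemm}

\begin{proof}
Subtract from $\alpha,\beta$ the marginals of $\pi$. This leaves $\alpha',\beta'\geq0$ with
$\partial E=\alpha'-\beta'$. For $0\leq j\leq t$ put
$m_j=(1-j/t)\alpha'+(j/t)\beta'+\zeta$. The measure $m_j$ dominates the first marginal of
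$E/t$, and $m_{j+1}=m_j-\partial E/t$. Applying $E/t$ and leaving the remaining mass in place
gives $\W_\B(m_j,m_{j+1})^p\leq c(E)/t$. Hence $\W_\B(m_0,m_t)^p\leq t^{p-1}c(E)$, and we
conclude by adding $\pi$.
\end{proof}

\subsection{Blocks and patches}

In a $\Lambda$-doubling space, an $r$-separated subset of a ball of radius $tr$ has at most
$v(t)$ points, for a function $v$ depending only on $\Lambda$. The next lemma uses balls of
random radius, as in \cite{CKR}.

\begin{lemm}\label{lemm:blocks}
There is $C_0=C_0(\Lambda)$ such that for each mesh of size $N$ and each integer $r\geq2$,
the set $I$ has a partition into blocks of diameter at most $r^3$ with the following
properties. Call $i\in I$ \emph{bad} if it is within $r^2$ of a point of another block.
\begin{enumerate}
\item The bad points have total $a$-mass at most $C_0/r$.
\item The blocks can be subdivided into a total of at most $1+C_0N/r$ \emph{patches} of
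      diameter at most $2r$, each bad point being a patch by itself.
\end{enumerate}
\end{lemm}

\begin{proof}
Let $L=r^3$ and let $z_1,z_2,\dots$ be a maximal $L/4$-separated subset of $I$. Draw $t$
uniformly in $[L/4,L/2]$, and group the points of $I$ according to the first $z_k$ within
distance $t$ of them. A point $i$ can be bad only if $|\rho(i,z_k)-t|\leq r^2$ for some $k$.
Such a $z_k$ lies in $B(i,L)$, so this has probability at most $8v(4)/r$. For some $t$, the
$a$-mass of the bad points plus $1/N$ times their number is thus at most $16v(4)/r$.

Now group the points that are not bad according to a nearest point in a maximal
$r$-separated subset of $I$. This gives at most $1+N/r$ groups of diameter at most $2r$. As
$2r\leq r^2$, each of them lies in one block.
\end{proof}

\subsection{Poisson variables}

A Poisson variable of bounded mean says little about this mean. With signed weights, one can
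nevertheless imitate in expectation an accurate observation of it. This is a qualitative form
of the approximation by Poisson functions used by Valiant and Valiant \cite{VV}.

\begin{lemm}\label{lemm:poisson}
For all $M,\theta>0$ there are a finite set $\mathscr{Z}\subset[0,\infty)$ and bounded
functions $\lambda_z:\{0,1,\dots\}\to\mathbb{R}$, $z\in\mathscr{Z}$, with
$\sum_z\lambda_z\equiv1$, such that the functions $f_z(y)=\E\,\lambda_z(\mathrm{Poisson}(y))$
satisfy
\[f_z(y)\geq0\quad\text{for all }y\geq0,\qquad
  \sum_zf_z(y)\,|z-y|\leq\theta\quad\text{for all }y\in[0,2M].\]
\end{lemm}

\begin{proof}
Let $\mathscr{E}$ be the span of $1$ and the functions $e^{-y}y^k$, $k\geq0$. Each of its
elements is $\E\,\lambda(\mathrm{Poisson}(y))$ for a bounded $\lambda$. It is dense in
$C([0,\infty])$. Indeed, suppose that a finite signed measure annihilates $\mathscr{E}$. The
Laplace transform of its restriction to $[0,\infty)$ is analytic on the right half-plane and
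vanishes to all orders at $1$, so this restriction is zero. Testing against $1$ then excludes
an atom at $\infty$.

Take a continuous partition of unity on $[0,\infty]$, indexed by a fine grid $\mathscr{Z}$ of
$[0,2M]$, that satisfies the second inequality with $\theta/2$. We can make its members
strictly positive. Approximate all members but one uniformly by elements of $\mathscr{E}$,
and define the last $\lambda_z$ by $\sum_z\lambda_z\equiv1$. Both inequalities hold when the
approximation is close enough.
\end{proof}

\section{Ultrametric coordinates and empirical masses}\label{sec:coordinates}

Consider a finite tree with root $o$ and a height function $g$ that decreases from each parent
$w^*$ to its children $w$ and vanishes at the leaves. The leaves form an ultrametric space, the
distance being twice the height of the lowest common ancestor. Let $Y_w$ be the set of leaves
below $w$. Kloeckner's formula \cite[Lemma 3.1]{Klo} states that for this ultrametric,
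\begin{equation}\label{eq:kloeckner}
\W(\mu,\nu)^p=2^{p-1}\sum_{w\neq o}\big(g(w^*)^p-g(w)^p\big)\,|\mu(Y_w)-\nu(Y_w)|.
\end{equation}

Let $X$ have type $(\Lambda,d)$. Choose $X_0\subset X_1\subset\cdots$ with $X_j$ maximal
$2^{-j}$-separated; $X_0$ is a single point. Give each point of $X_{j+1}$ a nearest point of
$X_j$ as parent. For a given $k$, we get a tree with levels $X_0,\dots,X_k$. We give height
$2^{1-j}$ to level $j<k$ and height $0$ to level $k$. A leaf is within $2^{1-j}$ of its
ancestor at level $j$, so the resulting ultrametric on $X_k$ dominates $\rho$. By
\eqref{eq:kloeckner}, probability measures on $(X_k,\rho)$ satisfy
\begin{equation}\label{eq:tree}
\W(\mu,\nu)^p\leq C\sum_{j=1}^k2^{-jp}\sum_{w\in X_j}|\mu(Y_w)-\nu(Y_w)|.
\end{equation}
Bounds of this kind are standard in the study of empirical measures \cite{BLG,FG,WB}.

\begin{lemm}\label{lemm:masses}
Assume $d>2p$. Let $m\leq k$, $h=2^{-m}$, and let $\mu$ be a probability measure on $X_k$. For
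$i$ at level $m$, let $a_i=\mu_n(Y_i)$ and let $\mu_i$ be $\mu$ conditioned on $Y_i$ (any
probability measure on $Y_i$ if $\mu(Y_i)=0$). Then
\[\E\,\W\Big(\mu,\sum_ia_i\mu_i\Big)^p\leq C\,(h/\ell)^{p-d/2}\,\ell^p.\]
\end{lemm}

\begin{proof}
We apply \eqref{eq:tree}. For $j\leq m$, the inner sum is $\sum_w|\mu(Y_w)-\mu_n(Y_w)|$, whose
expectation is at most $(\Lambda2^{jd}/n)^{1/2}$ by the Cauchy--Schwarz inequality. For $j>m$,
the inner sum is the same as for $j=m$. As $d>2p$, the total is at most
$Ch^{p-d/2}n^{-1/2}$, which is the claim.
\end{proof}

Thus, when $h$ is a large multiple of $\ell$, replacing the masses of the cells by their
empirical values moves $\mu$ by a small fraction of $\ell$.

Taking instead $k=m$ and $h\in[\ell,2\ell)$, and projecting $X$ to $X_m$, we recover the
classical bound for all probability measures on $X$:
\begin{equation}\label{eq:empirical}
\E\,\W_q(\mu,\mu_n)^q\leq C_q\,\ell^q\qquad(1\leq q<d/2).
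\end{equation}

\section{Local approximation of the cost}\label{sec:structure}

In this section we prove Theorem \ref{theo:structure}. We fix its data and put $A_1=(A+12)^p$.

\subsection{Coarse plans}

For a signed measure $D$ on $I\times I$, let
\[\|D\|=\sum_{i,j}(\rho(i,j)+4)^p\,|D(i,j)|.\]
Let $\mathscr{P}$ be the set of plans $P$ with marginals $a,b$ and $\|P\|\leq A_1$.

Given $R<R'$, we call a pair $(i,j)$ \emph{short} if $\rho(i,j)\leq R$, \emph{long} if
$\rho(i,j)>R'$, and \emph{medium} otherwise. We write $P^{\mathrm{med}}$ and
$P^{\mathrm{long}}$ for the corresponding restrictions of $P$. Given also a partition $\B$ of
$I$, we write $P^{\mathrm{in}}$ for the restriction to pairs in a common block,
$P^{\mathrm{out}}=P-P^{\mathrm{in}}$, and $P^\circ$ for the short part of $P^{\mathrm{in}}$.

The next lemma is the core of the article. It replaces $P$ by a plan $S$ from a short list, in
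such a way that the imbalance created in each block can be repaired cheaply inside this block.

\begin{lemm}\label{lemm:regularity}
Let $\delta\in(0,1)$ and $R\geq1$. There is an integer $R'\geq R+8pA_1/\delta$, depending only
on $R,\delta,A,F,\Lambda,p$, with the following property. There are at most $R'$ triples
$(L,\B,\Theta)$, made of an integer $L\leq R'$, a partition $\B$ of $I$ into blocks of diameter
at most $L$, and a set $\Theta\subset\mathscr{P}$ of at most $R'\exp(N/F(L))$ plans, such that
for each $P\in\mathscr{P}$ with $\|P^{\mathrm{med}}\|\leq\delta$, some triple and some
$S\in\Theta$ satisfy:
\begin{enumerate}
\item[(i)] $P-P^\circ$ and $S-S^\circ$ have mass at most $3\delta(R+4)^{-p}$;
\item[(ii)] $\|S-S^\circ\|\leq\|P^{\mathrm{long}}\|+3\delta$;
\item[(iii)] $\partial S^\circ-\partial P^\circ=\partial E_0$ for a confined plan $E_0$ with
      $\|E_0\|\leq6\delta$, both of whose marginals are at most $10(a+b)$.
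\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Choice of scales.} Let $\tau=\delta/A_1$ and choose an integer
$J\geq v(R)(R+4)^{2p}\delta^{-2}$. Choose an integer $r_1\geq\max(R,2)$ such that for all
$r\geq r_1$,
\begin{equation}\label{eq:r1}
C_0/r\leq\delta(R+4)^{-p}\qquad\text{and}\qquad4A_1(2r+4)^pr^{-2p}\leq\delta.
\end{equation}
Then choose integers $r_2,\dots,r_J$ with
\[r_{k+1}\geq\max\big(2r_k,\ 2C_0\log(1+4/\tau)\,F(r_k^3)\big).\]
Last, take $R'$ larger than $R+8pA_1/\delta$, $J$, $r_J^3$ and $(1+A_1/\delta)(1+4/\tau)^J$,
and such that $A_1R'^{-p}\leq\delta(R+4)^{-p}$.

The set $\mathscr{K}=\{P\in\mathscr{P}:\|P^{\mathrm{med}}\|\leq\delta\}$ is compact and convex,
and we may assume that it is not empty. Let $\B_k$ be the partition given by Lemma
\ref{lemm:blocks} for $r=r_k$.

\emph{Classes of plans.} For a plan $P$, let $\beta_k(P)$ be the vector of the masses that
$\partial P^{\mathrm{out}}$ gives to the patches, where blocks and patches are those of $\B_k$.
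The map $\beta_k$ is linear, with values in a space of dimension at most $1+C_0N/r_k$.

The set $\Delta_k=\beta_k(\mathscr{K})-\beta_k(\mathscr{K})$ is the unit ball of a norm on its
span, and $\beta_k(\mathscr{K})$ lies in a translate of it. By the volume bound for nets,
$\mathscr{K}$ has a partition into at most $(1+4/\tau)^{1+C_0N/r_k}$ parts such that
\begin{equation}\label{eq:part}
\beta_k(P)-\beta_k(P')\in\tau\Delta_k
\end{equation}
whenever $P,P'$ are in the same part.

For $1\leq k\leq J+1$, put two plans of $\mathscr{K}$ in the same \emph{class of rank $k$} if
they have the same value of $\lfloor\|P^{\mathrm{long}}\|/\delta\rfloor$ and are in the same
part for each of the indices $k,\dots,J$. Each class of rank $k$ is contained in one of rank
$k+1$. For $k\leq J$, the number of classes of rank $k+1$ is at most
\[(1+A_1/\delta)\,(1+4/\tau)^{J+C_0N\sum_{k<l\leq J}1/r_l}\leq R'\exp\big(N/F(r_k^3)\big).\]

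\emph{Energy increment.} Define a Hilbert semi-norm by
\[e(D)^2=\sum_{(i,j)\text{ short},\ a_i>0}\frac{D(i,j)^2}{a_i}.\]
For $P\in\mathscr{K}$ we have $P(i,j)\leq a_i$, so that $e(P)\leq1$. For each class, fix a
minimizer of $e$ on its closed convex hull. Let $\Theta_k$ be the set of minimizers attached to
the classes of rank $k+1$. Our triples are $(r_k^3,\B_k,\Theta_k)$ for $1\leq k\leq J$.

Let $P\in\mathscr{K}$, and let $P_k$ be the minimizer attached to its class of rank $k$. Since
$P_{k+1}$ minimizes $e$ on a convex set containing $P_k$,
\[e(P_k-P_{k+1})^2\leq e(P_k)^2-e(P_{k+1})^2.\]
Hence $e(P_k-P_{k+1})^2\leq1/J$ for some $k\leq J$. We fix this $k$, work with $\B=\B_k$ and
$r=r_k$, and put $P'=P_k$ and $S=P_{k+1}\in\Theta_k$. The sum of the $a_i$ over all short pairs
$(i,j)$ is at most $v(R)$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:close}
\|S^\circ-P'^\circ\|\leq(R+4)^p\,(v(R)/J)^{1/2}\leq\delta.
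\end{equation}

\emph{Proof of (i) and (ii).} A short pair joining two blocks starts at a bad point. By
\eqref{eq:r1}, a plan of $\mathscr{K}$ gives these pairs a mass at most $\delta(R+4)^{-p}$, so
they contribute at most $\delta$ to its norm. Its medium part and its long part each have mass
at most $\delta(R+4)^{-p}$ as well. This gives (i), together with
$\|S-S^\circ\|\leq\|S^{\mathrm{long}}\|+2\delta$. The norm of the long part is linear on
$\mathscr{K}$ and varies by at most $\delta$ on a class, hence on its closed convex hull. This
gives (ii).

\emph{Proof of (iii).} As $\tau\Delta_k$ is closed and convex, \eqref{eq:part} holds for our
$P$ and $P'$. There are therefore $Q,Q'\in\mathscr{K}$ such that the plans $U=P+\tau Q$ and
$U'=P'+\tau Q'$ satisfy $\beta_k(U)=\beta_k(U')$. They have the same marginals, so we can define
\[z=\partial U^{\mathrm{out}}-\partial U'^{\,\mathrm{out}}
   =\partial U'^{\,\mathrm{in}}-\partial U^{\mathrm{in}}.\]
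The signed measure $z$ has total mass zero on each patch. In particular it vanishes at bad
points. A pair joining two blocks has length more than $r^2$ as soon as one of its ends is not
bad, and $\|U\|+\|U'\|\leq4A_1$. It follows that $|z|$ has mass at most $8A_1r^{-2p}$.

Couple $z^+$ with $z^-$ inside each patch. We get a confined plan $E_1$ with $\partial E_1=z$
and mass at most $4A_1r^{-2p}$, so that $\|E_1\|\leq\delta$ by \eqref{eq:r1}. Its marginals
$z^\pm$ are at most $2(a+b)$.

Since $r^3\leq R'$, no long pair lies in a block. Thus $P^{\mathrm{in}}-P^\circ$ and
$P'^{\,\mathrm{in}}-P'^\circ$ charge only medium pairs and have norm at most $\delta$. The
second expression of $z$ shows that $\partial S^\circ-\partial P^\circ=\partial D$, where
\[D=(S^\circ-P'^\circ)+E_1+(P^{\mathrm{in}}-P^\circ)-(P'^{\,\mathrm{in}}-P'^\circ)
   +\tau Q^{\mathrm{in}}-\tau Q'^{\,\mathrm{in}}.\]
Each of the six terms is confined and has norm at most $\delta$, the first one by
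\eqref{eq:close}. The two marginals of $|D|$ add up to at most $10(a+b)$. It remains to set
$E_0(i,j)=D^+(i,j)+D^-(j,i)$.
\end{proof}

\subsection{The list of local functions}

Choose $\eta>0$ with $2p\,\eta^{1/p}A_1\leq\varepsilon$, and put $t=\lceil13/\eta\rceil$ and
$\delta=\varepsilon/(34t^p)$. Let $R_0=1$, and let $R_{j+1}$ be the number $R'$ that Lemma
\ref{lemm:regularity} attaches to $R=R_j$. We use the pairs $(R,R')=(R_j,R_{j+1})$ for
$0\leq j<\lceil A_1/\delta\rceil$.

Consider one of these pairs, one of its triples $(L,\B,\Theta)$, and $S\in\Theta$. We also view
$\B$ as a partition of the union of the cells. Let $a^S,b^S$ be the marginals of $S^\circ$.
Given a filling $\xi$, put
\[\mu=\sum_ia_i\mu_i,\quad\nu=\sum_ib_i\nu_i,\quad\sigma=\mu+\nu,\quad
  \alpha=\sum_ia^S_i\mu_i,\quad\beta=\sum_ib^S_i\nu_i,\]
and define
\[G^S(\xi)=\|S-S^\circ\|+\W_\B(\alpha+\eta\sigma,\beta+\eta\sigma)^p.\]
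This makes sense because $S^\circ$ is confined, so that $\alpha$ and $\beta$ give the same mass
to each block.

The function $G^S$ is a constant, which we attach to any one block, plus a sum over the blocks.
The cells of a block form a set of diameter at most $L+4$. Displacing a mass $x$ of one marginal
inside this set changes the optimal cost by at most $x(L+4)^p$. As $\eta\leq1$, this gives
\eqref{eq:local}, and $G^S$ is $L$-local.

Let $\mathscr{G}_L$ be the family of all functions $G^S$ coming from triples whose first entry
is $L$. The bounds of Lemma \ref{lemm:regularity} provide an integer $K$, independent of the
mesh, such that all these $L$ are at most $K$ and $|\mathscr{G}_L|\leq K\exp(N/F(L))$.

\subsection{Proof of Theorem \ref{theo:structure}}

Fix a filling $\xi$, and note that $\W(\xi)\leq A+4$.

\emph{Every $G^S(\xi)$ is at least $\W(\xi)^p-\varepsilon$.} The plan
$\sum_{i,j}(S-S^\circ)(i,j)\,\mu_i\otimes\nu_j$ has marginals $\mu-\alpha$ and $\nu-\beta$, and
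cost at most $\|S-S^\circ\|$. Hence $G^S(\xi)\geq\W(\mu+\eta\sigma,\nu+\eta\sigma)^p$. The
measure $\mu+\eta\sigma$ is within $\eta^{1/p}\W(\xi)$ of $(1+2\eta)\mu$, and the same holds
for $\nu$. Therefore
\[G^S(\xi)\geq(1-2\eta^{1/p})^p\,\W(\xi)^p\geq\W(\xi)^p-\varepsilon.\]

\emph{Some $G^S(\xi)$ is at most $\W(\xi)^p+\varepsilon$.} Let $\pi$ be an optimal plan from
$\mu$ to $\nu$, and put $P(i,j)=\pi(Y_i\times Y_j)$. By Minkowski's inequality,
$\|P\|\leq(\W(\xi)+8)^p\leq A_1$. The intervals $(R_j,R_{j+1}]$ are disjoint, so
$\|P^{\mathrm{med}}\|\leq\delta$ for one of our pairs $(R,R')$. Take the triple, the plan $S$
and the plan $E_0$ given by Lemma \ref{lemm:regularity}, and let $m=3\delta(R+4)^{-p}$.

Let $\pi^\circ$ and $\pi^{\mathrm{long}}$ be the parts of $\pi$ lying over $P^\circ$ and
$P^{\mathrm{long}}$. If $(i,j)$ is long, points of $Y_i$ and $Y_j$ are at distance at least
$\rho(i,j)-4\geq(1-8/R')(\rho(i,j)+4)$. So
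$c(\pi^{\mathrm{long}})\geq\|P^{\mathrm{long}}\|-8pA_1/R'$, and (ii) gives
\begin{equation}\label{eq:long}
\|S-S^\circ\|\leq c(\pi^{\mathrm{long}})+4\delta.
\end{equation}

Define $\pi'$ by multiplying $\pi^\circ$ by $(a^S_i/a_i)(b^S_j/b_j)$ on each $Y_i\times Y_j$
that it charges. The marginals of $\pi'$ are at most $\alpha$ and $\beta$, and by (i) the mass
of $\pi^\circ-\pi'$ is at most $2m$. Subtracting the marginals of $\pi'$ from $\alpha$ and
$\beta$ thus leaves non-negative measures $\alpha'\leq\mu$ and $\beta'\leq\nu$, each of mass at
most $3m$.

Put $\bar E(i,j)=E_0(i,j)+(\pi^\circ-\pi')(Y_i\times Y_j)$. This plan is confined, its marginals
are at most $11(a+b)$, and $\|\bar E\|\leq6\delta+2m(R+4)^p=12\delta$. By (iii),
\[\partial\bar E(i)=\alpha'(Y_i)-\beta'(Y_i)\qquad\text{for all }i.\]
Let $\sigma_i$ be the normalized restriction of $\sigma$ to $Y_i$, omitting the cells of zero
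mass, and set
\[E=\sum_{i,j}\bar E(i,j)\,\sigma_i\otimes\sigma_j
   +\sum_i\big(\alpha'|_{Y_i}\otimes\sigma_i+\sigma_i\otimes\beta'|_{Y_i}\big).\]
Then $E$ is confined and $\partial E=\alpha'-\beta'$. Its first marginal is at most
$13\sigma\leq t\eta\sigma$, and $c(E)\leq12\delta+4^p\cdot6m\leq30\delta$.

We apply Lemma \ref{lemm:relay} to $\pi'$ and $E$, with $\zeta=\eta\sigma$. Together with
\eqref{eq:long}, it gives
\[G^S(\xi)\leq c(\pi^{\mathrm{long}})+4\delta+c(\pi^\circ)+30t^{p-1}\delta
  \leq\W(\xi)^p+\varepsilon.\]
This proves Theorem \ref{theo:structure}.

\section{Estimation of the distance}\label{sec:estimation}

We allow estimators to use auxiliary randomness. By Jensen's inequality, averaging over it at
the end does not increase the risk.

\subsection{The case of nearby measures}

\begin{prop}\label{prop:near}
Let $X$ have type $(\Lambda,d)$, with $p\geq1$ and $d>2p$. For all $A\geq1$,
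$\varepsilon\in(0,1)$ and all large enough $n$, there is an estimator $\W^*\geq0$ such that
\[\mathbb{P}\big(|\W^*-\W(\mu,\nu)|>\varepsilon\ell\big)\leq\varepsilon
  \qquad\text{whenever }\W(\mu,\nu)\leq A\ell.\]
\end{prop}

\begin{proof}
As $A$ and $\varepsilon$ are arbitrary, we may use $3n$ samples of each measure. The
\emph{first sample} consists of $n$ of them. The \emph{second sample} consists of a further
number of them, drawn independently for each measure from the Poisson law of mean $n$. This
number exceeds $2n$ with probability at most $1/n$, in which case we output $0$; in the analysis
we pretend that unlimited samples are available. The constants $T,u,M,\theta,\varepsilon_1$
below are chosen in this order, independently of $n,\mu,\nu$.

\emph{The mesh.} Let $T\geq1$ satisfy $T^d\geq\Lambda$, and take $h=2^{-m}\in[T\ell,2T\ell)$.
Project the measures and the samples to $X_{m+u}$ by a Borel nearest point map. If $u$ is large
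in terms of $T$, each measure moves by at most $\varepsilon\ell/8$. We keep the names $\mu,\nu$
for the projections.

Use the tree of Section \ref{sec:coordinates} with $k=m+u$. Let $I=X_m$, with cells $Y_i$, and
let $a,b$ be the empirical masses of the cells in the first sample. For the metric $\rho/h$ this
is a mesh of size $N=\Lambda h^{-d}$. We have $N\leq n$ and $N\to\infty$, and each cell has at
most $s=v(2^{u+1})$ points.

Let $\xi_0=(\mu_i,\nu_i)$ be the filling by the true conditional measures. By Lemma
\ref{lemm:masses} and Markov's inequality, we can fix $T$ so that with probability at least
$1-\varepsilon/4$,
\begin{equation}\label{eq:event}
\W\Big(\mu,\sum a_i\mu_i\Big)\leq\varepsilon\ell/8\qquad\text{and}\qquad
\W\Big(\nu,\sum b_i\nu_i\Big)\leq\varepsilon\ell/8.
\end{equation}
In this event $\W(a,b)\leq(A+5)h$. If the latter inequality fails, we output $0$.

\emph{A virtual observation.} Let $\Omega$ be the union of two disjoint copies of $X_{m+u}$, one
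for each measure. For $x\in\Omega$, let $y_x$ be $n\mu(x)$ or $n\nu(x)$ accordingly. The counts
$k_x$ of the second sample are independent Poisson variables with means $y_x$.

Take $\mathscr{Z},\lambda_z,f_z$ from Lemma \ref{lemm:poisson}. Let $(Z_x)_{x\in\Omega}$ be
independent of each other and of the samples, with $\mathbb{P}(Z_x=z)=f_z(y_x)$. The estimator
has no access to $Z$, which serves only in the analysis.

Each $z\in\mathscr{Z}^\Omega$ defines a filling $\xi(z)=(\mu_i^z,\nu_i^z)$, as follows. If
$na_i>M$, then $\mu_i^z$ is the empirical measure of the first sample conditioned on $Y_i$.
Otherwise $\mu_i^z$ is proportional to $z$ on the first copy of $Y_i$, or uniform if $z$ vanishes
there. We define $\nu_i^z$ likewise. We claim that
\begin{equation}\label{eq:virtual}
\E\sum_ia_i\,|\mu_i^Z-\mu_i|_1\leq\sqrt{s/M}+2s\theta+2/M.
\end{equation}

The cells with $na_i>M$ contribute at most $\sqrt{s/M}$, as one sees by conditioning on $a$. For
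the other cells, write $y_i=n\mu(Y_i)$. Suppose first that $0<y_i\leq2M$. Then
$|\mu_i^Z-\mu_i|_1\leq2\sum_{x\in Y_i}|Z_x-y_x|/y_i$. This bound has expectation at most
$2s\theta/y_i$ and is independent of $a_i$, whose expectation is $y_i/n$. These cells contribute
at most $2s\theta N/n\leq2s\theta$. Suppose now that $y_i>2M$. By Chebyshev's inequality
$\mathbb{P}(na_i\leq M)\leq2/M$, so such a cell contributes at most $4/n$. There are at most
$n/(2M)$ of them, and \eqref{eq:virtual} follows.

The same bound holds for $\nu$, and cells have diameter at most $4h\leq8T\ell$. We can therefore
fix $M$ and $\theta$ so that $|\W(\xi(Z))-\W(\xi_0)|\leq\varepsilon\ell/4$ with probability at
least $1-\varepsilon/4$. Taking into account \eqref{eq:event} and the projection, $\W(\xi(Z))$ is
then within $3\varepsilon\ell/4$ of the distance to be estimated. It remains to estimate
$\W(\xi(Z))$ within $\varepsilon\ell/4$.

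\emph{The estimator.} Choose $\varepsilon_1\in(0,1)$ with
$2T(3\varepsilon_1)^{1/p}\leq\varepsilon/4$. Let $\kappa=\sup_j\sum_z|\lambda_z(j)|\geq1$, and
put
\[H(L)=16(L+4)^p\,v(L)\,M\,\kappa^{2sv(L)},\qquad F(L)=H(L)^2/\varepsilon_1^2.\]
Condition on the first sample, and apply Theorem \ref{theo:structure} to the metric $\rho/h$
with the data $A+5$, $\varepsilon_1$ and $F$. The integer $K$ does not depend on $n$ or on the
sample.

Let $G=\sum_BG_B$ belong to $\mathscr{G}_L$. The number $G_B(\xi(z))$ depends only on the
restriction of $z$ to the set $\Omega_B\subset\Omega$ of points in cells of $B$, and
$|\Omega_B|\leq2sv(L)$. Define
\[\widehat G_B=\sum_{z\in\mathscr{Z}^{\Omega_B}}G_B(\xi(z))\prod_{x\in\Omega_B}\lambda_{z_x}(k_x),
  \qquad\widehat G=\sum_B\widehat G_B.\]
These quantities can be computed from the samples. Our estimator is
\[\W^*=h\,\Big(\max\big(0,\min_G\widehat G\big)\Big)^{1/p},\]
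where $G$ runs over $\mathscr{G}_1\cup\dots\cup\mathscr{G}_K$.

\emph{Concentration.} By independence of the counts, $\E\,\widehat G_B=\E\,G_B(\xi(Z))$. Changing
$z$ affects only measures $\mu_i^z,\nu_i^z$ whose weight is at most $M/n\leq M/N$. By
\eqref{eq:local}, $G_B(\xi(z))$ therefore varies by at most $8(L+4)^pv(L)M/N$. The weights in
$\widehat G_B$ have sum $1$, and their absolute values have sum at most $\kappa^{2sv(L)}$. So each
of $\widehat G_B$ and $G_B(\xi(Z))$ stays in a fixed interval of length $H(L)/N$.

There are at most $N$ blocks, and the terms attached to different blocks are independent.
Hoeffding's inequality, applied to both sums, gives
\[\mathbb{P}\big(|\widehat G-G(\xi(Z))|>2\varepsilon_1\big)\leq4\exp(-2N/F(L)).\]
The probability that this happens for some $G$ in the list is at most
\[\sum_{L\leq K}4K\exp(-N/F(L)),\]
which is less than $\varepsilon/4$ for large $n$. Otherwise, $\min_G\widehat G$ is within
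$3\varepsilon_1$ of $(\W(\xi(Z))/h)^p$, and
$|\W^*-\W(\xi(Z))|\leq h(3\varepsilon_1)^{1/p}\leq\varepsilon\ell/4$. The total probability of
failure is at most $3\varepsilon/4+2/n$.
\end{proof}

\subsection{The case of distant measures}

When the space is smooth and $p>1$, the plug-in estimator is already good enough for distant
measures. In Euclidean space, bounds of this kind are due to Manole and Niles-Weed \cite{MNW}
and, with the dependence on the distance that we need for $p>2$, to Kato and Wang \cite{KW}. We
include a proof that also covers manifolds. The idea of matching midpoints is taken from
\cite{KW}.

\begin{lemm}\label{lemm:far}
Under the assumptions of Theorem \ref{theo:main}, let $\alpha=\min(p,2)$. If
$w=\W(\mu,\nu)\geq\ell$, then
\[\E\,|\W(\mu_n,\nu_n)-w|\leq C\,(\ell/w)^{\alpha-1}\,\ell+C\,n^{-1/(2p)}.\]
\end{lemm}

\begin{proof}
Let $m$ be a midpoint of $x,y\in X$, let $z\in X$, and put $r=\rho(x,y)/2$ and $e=\rho(z,m)$. Then
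\[f(z):=\rho(x,z)^2+\rho(z,y)^2\leq2r^2+Ce^2.\]
In a convex body this is the parallelogram identity. On a closed manifold, squared distance
functions are uniformly semi-concave \cite[Chapter 10]{Vil}. So
$f(\exp_mu)+f(\exp_m(-u))\leq2f(m)+C|u|^2$, and the claim follows since $f\geq f(m)=2r^2$.

We deduce that
\begin{equation}\label{eq:smooth}
\rho(x,z)^p+\rho(z,y)^p\leq2r^p+C(r^{p-\alpha}e^\alpha+e^p).
\end{equation}
For $p\leq2$, use the concavity and subadditivity of $t\mapsto t^{p/2}$. For $p>2$, note that
both distances are within $e$ of $r$, and apply Taylor's formula to
$t\mapsto t^p-\frac p2r^{p-2}t^2$, whose derivative vanishes at $r$.

Let $m'$ be a midpoint of another pair $x',y'$. We bound the distances from $x$ to $y'$ and from
$x'$ to $y$ by going through $m'$. Using $(s+t)^p\leq2^{p-1}(s^p+t^p)$ and \eqref{eq:smooth} with
$e=\rho(m,m')$, we get
\begin{equation}\label{eq:swap}
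\rho(x,y')^p+\rho(x',y)^p\leq\rho(x,y)^p+\rho(x',y')^p+C\big(\rho(x,y)^{p-\alpha}e^\alpha+e^p\big).
\end{equation}

Draw $2n$ independent pairs $(x_i,y_i)$ and $(x_i',y_i')$ from an optimal plan, and choose their
midpoints by a Borel rule. Match the two families of midpoints optimally. By
\eqref{eq:empirical}, the average of $e^p$ over matched pairs has expectation at most $C\ell^p$.
Both $((x_i),(y_i'))$ and $((x_i'),(y_i))$ have the law of our samples. Writing
$V=\W(\mu_n,\nu_n)$, we obtain from \eqref{eq:swap} and H\"older's inequality
\[\E V^p\leq w^p+C(w^{p-\alpha}\ell^\alpha+\ell^p).\]
As $w\geq\ell$, this gives $\E V\leq w+C(\ell/w)^{\alpha-1}\ell$.

For the other direction, let $\varphi,\psi$ be optimal Kantorovich potentials for $\mu,\nu$,
bounded by $C$ \cite[Theorem 5.10]{Vil}. Then $V^p\geq\int\varphi\,d\mu_n+\int\psi\,d\nu_n$. The
right-hand side has mean $w^p$ and variance at most $C/n$. Since
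$(w-V)_+^p\leq(w^p-V^p)_+$, we get $\E(w-V)_+\leq Cn^{-1/(2p)}$. We conclude with
$|V-w|=(V-w)+2(w-V)_+$.
\end{proof}

\subsection{Proofs of the main results}

Let $X$ have type $(\Lambda,d)$, and put $w=\W(\mu,\nu)$, $V=\W(\mu_n,\nu_n)$ and $\Delta=|V-w|$.
Let $q=(2p+d)/4$, so that $p<q<d/2$. The triangle inequality, $\W_p\leq\W_q$ and
\eqref{eq:empirical} give $\E\Delta^q\leq C\ell^q$.

Given $A\geq4$ and $n$ large, take $\W^*$ from Proposition \ref{prop:near} with
$\varepsilon=A^{-2}$, and define
\[\widehat\W=\begin{cases}V&\text{if }V>A\ell/2,\\ \min(\W^*,A\ell)&\text{otherwise.}\end{cases}\]
If $w\leq A\ell$, the expected error of $\min(\W^*,A\ell)$ is at most $2\ell/A$. If moreover
$w\leq A\ell/4$, then $V$ is used only when $\Delta\geq A\ell/4$, and this contributes at most
$CA^{1-q}\ell$ to the risk. If $w>A\ell$ and $V\leq A\ell/2$, the error is at most
$w\leq2\Delta$. In all cases,
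\begin{equation}\label{eq:final}
\E\,|\widehat\W-w|\leq C(A^{-1}+A^{1-q})\,\ell+2\cdot\mathbf{1}_{\{w>A\ell/4\}}\,\E\Delta.
\end{equation}

Since $\E\Delta\leq C\ell$, the last term is at most $Cw/A$. Taking $A$ large proves Theorem
\ref{theo:doubling}.

Under the assumptions of Theorem \ref{theo:main}, Lemma \ref{lemm:far} bounds the last term of
\eqref{eq:final} by $CA^{1-\alpha}\ell+Cn^{-1/(2p)}$. Here $\alpha>1$, and
$n^{-1/(2p)}=o(\ell)$ because $d>2p$. Letting $n$ and then $A$ tend to infinity proves Theorem
\ref{theo:main}.

For Corollary \ref{coro:test}, fix $\theta>0$, take $n=\lceil\theta r^{-d}\rceil$, and compare
$\widehat\W$ with $(1+\gamma)r/2$. Under either hypothesis, a wrong answer requires
$|\widehat\W-w|\geq c_\gamma(r+w)$ for some $c_\gamma>0$. By Theorem \ref{theo:doubling}, we can
achieve an expected error $o(r+w)$ as $r\to0$, uniformly in $\mu,\nu$. Markov's inequality shows
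that the test succeeds for small $r$, and $\theta$ was arbitrary.

\section{A concluding example and remarks}\label{sec:conclusion}

\subsection{One local function is not enough}\label{sec:example}

In contrast with the ultrametric case, the minimum in Theorem \ref{theo:structure} is needed as
soon as mass can go around a cycle. On the circle $\mathbb{R}/3k\mathbb{Z}$, take the cells
$\{3i,3i+1,3i+2\}$ with centers $3i$, and let $a,b$ be uniform. Fill the cells with
$\mu_i=\delta_{3i}$ and $\nu_i=\delta_{3i+s_i}$, where $s_i\in\{1,2\}$.

Let $t$ be the proportion of cells with $s_i=2$. In any matching of the atoms, the mean signed
displacement is congruent to $1+t$ modulo $3$. Hence $\W(\xi)\geq1+\min(t,1-t)$, and equality
holds for the two constant sequences.

Let $G$ be $L$-local, and let $k$ be much larger than $L$. Set $s_i=2$ on a union of blocks
containing about half of the cells, and $s_i=1$ elsewhere. The values of $G$ at this filling and
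at the opposite one have the same sum as its values at the two constant fillings. For $\W^p$, the
first sum is at least $2(3/2)^p-o(1)$ and the second is $2$. So $G$ cannot approximate $\W^p$ on
all four fillings.

\subsection{Limits of the method}

When $d<2p$, the plug-in rate on the cube is $n^{-1/(2p)}$ and is optimal \cite{NWR}. The critical
dimension $d=2p$ is not treated here. When $p=1$, Lemma \ref{lemm:far} is not available, and we
improve on the plug-in rate only for measures at distance $O(n^{-1/d})$. Note also that Theorem
\ref{theo:main} concerns the distance: it gives no improvement of the worst-case rate for the cost
$\W^p$.

Finally, the proof of Theorem \ref{theo:structure} nests two pigeonhole arguments, one over the
lengths $R_j$ and one over the scales $r_k$, and each step of the inner one costs an exponential.
The sample size from which our estimator wins is therefore enormous, and the estimator searches a
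list of exponential length. It shows that a better rate exists, and is not meant for computation.

\begin{thebibliography}{99}

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy,
\emph{Efficient testing of large graphs}, Combinatorica 20 (2000).

\bibitem{ANN} A. Andoni, A. Naor and O. Neiman,
\emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 51 (2018).

\bibitem{BLG} E. Boissard and T. Le Gouic,
\emph{On the mean speed of convergence of empirical and occupation measures in Wasserstein
distance}, Ann. Inst. Henri Poincar\'e Probab. Stat. 50 (2014).

\bibitem{CKR} G. Calinescu, H. Karloff and Y. Rabani,
\emph{Approximation algorithms for the 0-extension problem}, SIAM J. Comput. 34 (2005).

\bibitem{CNR} S. Chewi, J. Niles-Weed and P. Rigollet,
\emph{Statistical optimal transport}, arXiv:2407.18163.

\bibitem{CRLVP} L. Chizat, P. Roussillon, F. L\'eger, F.-X. Vialard and G. Peyr\'e,
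\emph{Faster Wasserstein distance estimation with the Sinkhorn divergence}, NeurIPS 2020.

\bibitem{DNNR} K. Do Ba, H. L. Nguyen, H. N. Nguyen and R. Rubinfeld,
\emph{Sublinear time algorithms for earth mover's distance}, Theory Comput. Syst. 48 (2011).

\bibitem{FG} N. Fournier and A. Guillin,
\emph{On the rate of convergence in Wasserstein distance of the empirical measure},
Probab. Theory Related Fields 162 (2015).

\bibitem{HKNO} A. Hassidim, J. Kelner, H. N. Nguyen and K. Onak,
\emph{Local graph partitions for approximation and testing}, FOCS 2009.

\bibitem{JHW} J. Jiao, Y. Han and T. Weissman,
\emph{Minimax estimation of the $L_1$ distance}, IEEE Trans. Inform. Theory 64 (2018).

\bibitem{KW} K. Kato and B. Wang,
\emph{Minimax rates for estimating optimal transport distances with vanishing separation},
arXiv:2611.37713.

\bibitem{Klo} B. R. Kloeckner,
\emph{A geometric study of Wasserstein spaces: ultrametrics}, Mathematika 61 (2015);
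arXiv:1304.5219.

\bibitem{Liang} T. Liang,
\emph{On the minimax optimality of estimating the Wasserstein metric}, preprint, 2019.

\bibitem{LS} L. Lov\'asz and B. Szegedy,
\emph{Szemer\'edi's lemma for the analyst}, Geom. Funct. Anal. 17 (2007).

\bibitem{MNW} T. Manole and J. Niles-Weed,
\emph{Sharp convergence rates for empirical optimal transport with smooth costs},
Ann. Appl. Probab. 34 (2024).

\bibitem{NWR} J. Niles-Weed and P. Rigollet,
\emph{Estimation of Wasserstein distances in the spiked transport model}, Bernoulli 28 (2022);
arXiv:1909.07513.

\bibitem{VV} G. Valiant and P. Valiant,
\emph{The power of linear estimators}, FOCS 2011.

\bibitem{Vil} C. Villani,
\emph{Optimal transport: old and new}, Springer, 2009.

\bibitem{WB} J. Weed and F. Bach,
\emph{Sharp asymptotic and finite-sample rates of convergence of empirical measures in
Wasserstein distance}, Bernoulli 25 (2019).

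\end{thebibliography}

\end{document}
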